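\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Db}{\overline{D}}
\newcommand{\mb}{\overline{m}}
\newcommand{\pb}{\overline{p}}

\begin{document}

\title[Rigged configurations for infinite and periodic paths]
{Rigged configurations for doubly infinite and periodic paths of types $A_n^{(1)}$ and $D_n^{(1)}$}
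\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the inverse scattering method for box-ball systems to states that do not decay at infinity, for arbitrary Kirillov--Reshetikhin crystals of types $A_n^{(1)}$ and $D_n^{(1)}$. A doubly infinite path with regular dominant mean weight and growing vacancy numbers is encoded by a doubly infinite rigged configuration, on which every time evolution acts by a translation. For periodic paths with positive vacancy numbers this proves, and generalizes, the action-angle correspondence conjectured by Kuniba and Takagi. For random paths it yields the soliton velocity equation of generalized hydrodynamics, and expresses the soliton densities of product measures through Kirillov--Reshetikhin characters.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rigged configurations originate in the work of Kerov, Kirillov and Reshetikhin~\cite{KKR} on the Bethe Ansatz. They are in bijection with the highest weight elements in a tensor product of Kirillov--Reshetikhin (KR) crystals. For type $A_n^{(1)}$ this was shown in~\cite{KSS}. For type $D_n^{(1)}$, Okado, Sakamoto and Schilling~\cite{OSS} gave the algorithm and conjectured its main properties, which were then established in~\cite{OSSS}.

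One of the reasons given in~\cite{OSS} for wanting this bijection is that it solves box-ball systems. In these cellular automata a carrier is moved through a row of KR crystals by the combinatorial $R$-matrix~\cite{FOY,HKT}. If the state is in the vacuum outside a finite interval, then the strings of its rigged configuration are the solitons, and their riggings move linearly in time~\cite{KOSTY}. The method needs an end of the path from which to start. It therefore does not apply to periodic states, or to random states of positive density.

For type $A_1^{(1)}$ both cases are understood. The periodic system was solved by Kuniba, Takagi and Takenouchi~\cite{KTT}; see~\cite{KS} for higher spin. On the infinite line, Ferrari, Nguyen, Rolla and Wang~\cite{FNRW} constructed a soliton decomposition and determined the soliton velocities; see also~\cite{CS,FG,MSSS}. These works start from a site beyond which the path is highest weight. In higher rank such a site need not exist: no rotation of the word $111322$ is highest weight. Kuniba and Takagi~\cite{KT} proposed an action-angle correspondence for periodic paths in $(B^{1,1})^{\otimes L}$ of type $A_n^{(1)}$, but their solution rests on conjectures (see also~\cite{IKT}, and~\cite{II} for an approach through tropical curves). On the line, Kondo~\cite{Kondo} studied the multicolor dynamics by Pitman transforms, while the soliton densities and velocities in~\cite{KLO,KMP} were derived from the thermodynamic Bethe Ansatz. We are not aware of an inverse scattering theorem for non-decaying states in higher rank.

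The purpose of this paper is to prove one. We attach a rigged configuration to \emph{every} finite window of the path, by first passing to the highest weight element of its classical component. Enlarging the window on the right only affects strings with small coriggings. Since complementing the riggings corresponds to the Lusztig involution, enlarging it on the left only affects strings with small riggings. If the vacancy numbers grow with the window, the two ends decouple and the strings in between converge. Our main result (Theorem~\ref{theorem.main}) states that the limit determines the path, that every carrier is unique, and that every time evolution translates the limit. It holds for arbitrary tensor products of KR crystals of types $A_n^{(1)}$ and $D_n^{(1)}$, both as sites and as carriers.

For periodic paths we also determine the image. Every level set with positive vacancy numbers is in bijection with a set of quasi-periodic riggings (Theorem~\ref{theorem.periodic}). This is the correspondence proposed in~\cite{KT}, now for inhomogeneous chains and for type $D$ as well. The level set is a union of explicit finite tori. Its cardinality is the number that Kuniba and Nakanishi~\cite{KN} obtained from the Bethe equation at $q=0$, and the dynamical periods have the form predicted in~\cite{KTa,KT} (Corollary~\ref{corollary.tori}).

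For invariant random paths we prove that the soliton velocities satisfy the linear equation of generalized hydrodynamics (Theorem~\ref{theorem.velocity}). For product measures we prove that the soliton densities are given by the KR character solution of the thermodynamic Bethe Ansatz found in~\cite{KLO} (Theorem~\ref{theorem.product}).

Section~\ref{section.crystals} fixes notation for crystals. Section~\ref{section.rc} recalls the rigged configuration bijection and proves that it is local at both ends. The main theorem is proved in Section~\ref{section.line}. Periodic paths are treated in Section~\ref{section.periodic}, and random paths in Section~\ref{section.random}, which ends with the questions that we leave open.

\section{Background on crystals}\label{section.crystals}

\subsection{Crystals and notation}

Let $\mathfrak g$ be of type $A_n^{(1)}$ or $D_n^{(1)}$, and let $I_0=\{1,\dots,n\}$. We write $C=(C_{ab})$ for the Cartan matrix of the classical subalgebra, and $\alpha_a$, $\alpha_a^\vee$, $\varpi_a$ for its simple roots, simple coroots and fundamental weights. A real weight $\lambda$ is \textbf{regular dominant} if $\langle\alpha_a^\vee,\lambda\rangle>0$ for all $a$. A \textbf{KR product} is a finite tensor product of KR crystals $B^{r,s}$~\cite{OS}.

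We use Kashiwara's convention, which is opposite to that of~\cite{OSS,OSSS}. Thus $e_a$ acts on the left factor of $y\otimes z$ if and only if $\varphi_a(y)\ge\varepsilon_a(z)$. Highest weight always refers to $I_0$, and $\hw(z)$ is the highest weight element in the classical component of $z$. The tensor product rule has the following consequences.
\begin{itemize}
\item If $y\otimes z$ and $y'\otimes z'$ lie in the same classical component, then so do $y$ and $y'$, and so do $z$ and $z'$.
\item The left factor of $\hw(y\otimes z)$ is $\hw(y)$.
\item If $z$ is highest weight, then $\hw(y\otimes z)=\hw(y)\otimes z$.
\end{itemize}
The \textbf{Lusztig involution} $\star$ of $B^{r,s}$ exchanges the highest and lowest weight elements of each classical component. It is extended by $(z_1\otimes\dots\otimes z_N)^\star=z_N^\star\otimes\dots\otimes z_1^\star$, and it maps classical components to classical components.

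\begin{lemma}\label{lemma.drift}
Fix a regular dominant weight $\lambda$ and finitely many KR products. Let $z=z_1\otimes\dots\otimes z_N$ have its factors in these crystals, and suppose that
\[
|\wt(z_1\otimes\dots\otimes z_k)-k\lambda|\le\eta\qquad\text{for all $k$.}
\]
Then $\hw(z)$ differs from $z$ only in the first $O(\eta+1)$ factors, and its weight differs from $\wt z$ by $O(\eta+1)$. The constants do not depend on $N$ or $z$.
\end{lemma}

\begin{proof}
Put $d_k=\varepsilon_a(z_k)-\langle\alpha_a^\vee,\wt(z_1\otimes\dots\otimes z_{k-1})\rangle$. Then $\varepsilon_a(z)=\max_kd_k=O(\eta+1)$. The operator $e_a^{\max}$ can change $z_k$ only if $d_k>0$, which forces $k=O(\eta+1)$. Hence $e_a^{\max}z$ satisfies the hypothesis with $\eta$ replaced by $O(\eta+1)$. Now $\hw(z)$ is obtained by applying the operators $e_a^{\max}$ along a reduced word for the longest element of the classical Weyl group.
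\end{proof}

\subsection{Carriers and energy}

For KR products $V$ and $B$, the \textbf{combinatorial $R$-matrix} is the unique affine crystal isomorphism $V\otimes B\to B\otimes V$. We write $v\otimes z\simeq y\otimes v'$ if it maps $v\otimes z$ to $y\otimes v'$.

Let $V=B^{a,l}$. Moving $v$ through the KR factors of $z$ one at a time, we add up the local coenergies and call the sum $E(v\otimes z)$. Each local coenergy is nonnegative and vanishes on the product of the two elements of maximal weight. The intrinsic \textbf{coenergy} $\Db$ of a KR product is constant on classical components and satisfies the recursion
\begin{equation}\label{equation.D}
\Db(y\otimes v')=\Db(y)+E(v\otimes z)+\Db(v)\qquad\text{if } v\otimes z\simeq y\otimes v'.
\end{equation}

A \textbf{path} is an element $x=(x_t)_{t\in\Z}$ of $B^\Z$, where $B$ is a fixed KR product. For $s\le t$ we put $x_{s,t}=x_{s+1}\otimes\dots\otimes x_t$. A \textbf{carrier} for $x$ in a KR product $V$ is a sequence $(v_t)_{t\in\Z}$ in $V$ such that
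\begin{equation}\label{equation.carrier}
v_{t-1}\otimes x_t\simeq y_t\otimes v_t\qquad\text{for all $t$}
\end{equation}
for some path $y$, called its \textbf{output}. In general a carrier is not unique.

\section{Rigged configurations}\label{section.rc}

\subsection{The bijection}

Let $\HH=I_0\times\Z_{>0}$. We call $h=(a,i)\in\HH$ a \textbf{type}, of color $a$ and length $i$. Let $\Z^{(\HH)}$ be the group of finitely supported vectors, and put $\langle m,\kappa\rangle=\sum_hm_h\kappa_h$. Define a matrix $S$ and bounded vectors $\kappa^{r,s}$ by
\[
S_{(a,i),(b,j)}=C_{ab}\min(i,j),\qquad \kappa^{r,s}_{(a,i)}=\delta_{ar}\min(i,s).
\]
For a KR product $B$, let $\kappa_B$ be the sum of the $\kappa^{r,s}$ over its factors $B^{r,s}$.

\begin{definition}
Let $\rho$ be a finite multiset of \textbf{strings} $(h,J)\in\HH\times\Z$. Its \textbf{content} $m=m(\rho)\in\Z^{(\HH)}$ counts the strings of each type, and its \textbf{vacancy numbers} are the entries of
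\[
p=p(\rho)=\kappa_B-Sm .
\]
We call $\rho$ a \textbf{rigged configuration} for $B$ if $p\ge0$ and every string satisfies $0\le J\le p_h$. The number $J$ is the \textbf{rigging} and $p_h-J$ is the \textbf{corigging}. A string is \textbf{singular} if its corigging is zero. The set of rigged configurations is $\RC(B)$, and $\theta$ is the involution of $\RC(B)$ which exchanges riggings and coriggings.
\end{definition}

We use the following theorem, proved in~\cite{KSS} for type $A_n^{(1)}$ (see also~\cite{SS}) and in~\cite{OSSS} for type $D_n^{(1)}$.

\begin{theorem}\label{theorem.known}
For every KR product $B$ there is a bijection $\Phi=\Phi_B$ from $\RC(B)$ to the highest weight elements of $B$, with the following properties.
\begin{enumerate}
\item $\wt\Phi(\rho)=\sum_ap_{(a,i)}(\rho)\,\varpi_a$ for $i\gg0$.
\item $\Phi_{V\otimes B}(\rho)\simeq\Phi_{B\otimes V}(\rho)$.
\item $\Phi(\theta\rho)=\hw(\Phi(\rho)^\star)$, where the factors on the left are taken in reverse order.
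\item $\Db(\Phi(\rho))$ equals $\frac12\langle m,Sm\rangle$ plus the sum of all coriggings of $\rho$.
\end{enumerate}
\end{theorem}

We also need the form of the algorithm defining $\Phi$. It removes the KR factors from right to left. The last factor $B^{r,s}$ is removed in a number of steps that depends only on $r$ and $s$. Each step produces a rigged configuration for an auxiliary product, and is of one of three kinds.
\begin{enumerate}
\item[(S1)] \emph{Splitting off a column.} The strings and their riggings are unchanged, and $p_{(r,i)}$ increases by one for $i<s$.
\item[(S2)] \emph{Splitting off a box.} Singular strings of length one and of prescribed colors are added. The vacancy numbers are unchanged.
\item[(S3)] \emph{Removing a factor $B^{1,1}$.} Start with the highest weight letter $u\in B^{1,1}$ and run rounds $i=1,2,\dots$. In round $i$, as long as there is an unselected singular string of some type $(a,i)$ with $f_au\ne0$, select it and replace $u$ by $f_au$. The final $u$ is the letter produced. The selected strings are shortened by one and made singular. The other strings keep their riggings.
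\end{enumerate}
The order of the selections within a round does not affect the result. If $u_i$ is the letter at the end of round $i$, then step (S3) changes the vacancy numbers by
\begin{equation}\label{equation.vacancy}
p^{\mathrm{new}}_{(a,i)}=p_{(a,i)}-\langle\alpha_a^\vee,\wt u_i\rangle .
\end{equation}
A spin column of type $D$ is removed by steps (S2) and (S3), preceded by doubling all lengths and riggings and followed by halving them~\cite{S05,OSSS}. The last factor of $\Phi(\rho)$ is determined by the letters produced. The other factors form the image under $\Phi$ of the rigged configuration that remains.

For KR products $B$ and $B'$, let $\delta_{B'}:\RC(B\otimes B')\to\RC(B)$ be the removal of all factors of $B'$. Let $\delta^*_B:\RC(B\otimes B')\to\RC(B')$ be the conjugate by $\theta$ of the removal of $B$, taken in reverse order. For an \emph{arbitrary} element $z$ of a KR product we put
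\[
\rho(z)=\Phi^{-1}(\hw(z)).
\]
By Theorem~\ref{theorem.known}, $\rho(z)$ is invariant under combinatorial $R$-matrices, and $\rho(z^\star)=\theta\rho(z)$. Hence for $y\in B$ and $z\in B'$
\begin{equation}\label{equation.windows}
\rho(y)=\delta_{B'}\,\rho(y\otimes z),\qquad \rho(z)=\delta^*_B\,\rho(y\otimes z).
\end{equation}

\subsection{Locality}

\begin{lemma}\label{lemma.local}
For every KR product $B'$ there is a constant $K=K(B')$ such that the following holds for all $B$ and all $\rho\in\RC(B\otimes B')$.
\begin{enumerate}
\item The map $\delta_{B'}$ deletes at most $K$ strings and inserts at most $K$ strings, all of corigging at most $K$. The other strings keep their riggings. Each vacancy number changes by at most $K$.
\item The $B'$-factor of $\Phi(\rho)$, and the types and coriggings of the deleted and inserted strings, depend only on the types and coriggings of the strings of $\rho$ with corigging at most $K$.
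\end{enumerate}
The statements on strings and vacancy numbers also hold for $\delta^*_{B'}$, with riggings and coriggings exchanged.
\end{lemma}

\begin{proof}
The number of steps is bounded. Each step changes the vacancy numbers by a bounded amount and touches a bounded number of strings. These strings are singular, and the effect of the step is determined by the types of the singular strings. A string that is not touched keeps its rigging, so its corigging moves with its vacancy number. Therefore a string of sufficiently large corigging never becomes singular, and a string that is touched has bounded corigging at the beginning and at the end. This proves (1) and (2). The last assertion follows by conjugating with $\theta$.
\end{proof}

For $\rho\in\RC(B)$ and $\rho'\in\RC(B')$, let $\rho\cup\rho'\in\RC(B\otimes B')$ be the union in which the strings of $\rho$ keep their riggings and the strings of $\rho'$ keep their coriggings. Its vacancy numbers are $p(\rho)+p(\rho')$. The next statement appears in~\cite{KTT} for products of $B^{1,1}$ of type $A_1^{(1)}$.

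\begin{proposition}\label{proposition.concatenation}
We have $\Phi(\rho\cup\rho')=\Phi(\rho)\otimes\Phi(\rho')$.
\end{proposition}

\begin{proof}
It suffices to show that each step in the removal of $B'$ acts on $\rho\cup\rho'$ as it acts on $\rho'$, leaving $\rho$ alone. This is clear for (S1), (S2), doubling and halving. For (S3), make in each round the selections that are made for $\rho'$. They are allowed, since the strings of $\rho'$ keep their coriggings. Suppose that $f_au_i\ne0$ at the end of round $i$. Then $\langle\alpha_a^\vee,\wt u_i\rangle=1$. The new vacancy numbers of $\rho'$ are nonnegative, so~\eqref{equation.vacancy} gives $p_{(a,i)}(\rho')\ge1$. Hence no string of type $(a,i)$ coming from $\rho$ is singular in $\rho\cup\rho'$, and the round is complete.
\end{proof}

The relation between energy and content goes back to~\cite{FOY,KOSTY}. We need it for an arbitrary initial state of the carrier.

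\begin{lemma}\label{lemma.energy}
Let $V=B^{a,l}$. For all $v\in V$ and all elements $z$ of all KR products,
\[
E(v\otimes z)=\langle m(\rho(z)),\kappa^{a,l}\rangle+O(1),
\]
with a constant depending only on $V$.
\end{lemma}

\begin{proof}
Let $v\otimes z\simeq y\otimes v'$. Let $m,p$ belong to $\rho(v\otimes z)=\rho(y\otimes v')$, and let $m-d,p'$ belong to $\rho(y)$. By Lemma~\ref{lemma.local}, $\sum_h|d_h|$ is bounded, and so are the entries of $p-p'=\kappa^{a,l}-Sd$. Hence $Sd$ is bounded. A string of type $h$ that is kept by $\delta_V$ has its corigging lowered by $p_h-p'_h$, and the remaining strings contribute a bounded amount. Theorem~\ref{theorem.known}(4) now gives
\[
\Db(y\otimes v')-\Db(y)=\langle m,Sd\rangle+\langle m,\kappa^{a,l}-Sd\rangle+O(1)=\langle m,\kappa^{a,l}\rangle+O(1).
\]
By Lemma~\ref{lemma.local} for $\delta_V^*$ we may replace $m$ by $m(\rho(z))$. The claim follows from~\eqref{equation.D}.
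\end{proof}

\subsection{Placed rigged configurations}

To compare the rigged configurations of different windows we put their riggings on a common scale.

\begin{definition}
A \textbf{placement} of a rigged configuration $\rho$ consists of a \textbf{base} $\mu\in\Z^{(\HH)}$ and a \textbf{floor} $P\in\Z^\HH$. The \textbf{ceiling} is $P+p(\rho)$, and the \textbf{height} of a string $(h,J)$ is $P_h+J$. The \textbf{counting function} $F=(F_h)_{h\in\HH}$ is
\[
F_h(c)=\mu_h+\#\{\text{strings of type $h$ and height at most $c$}\}\qquad(c\in\Z).
\]
\end{definition}

We let $\delta$ act on placed rigged configurations by keeping the base and the floor. We let $\delta^*$ act by keeping $\mu+m(\rho)$ and the ceiling. In both cases the strings that are not touched keep their heights. By Lemma~\ref{lemma.local},
\begin{equation}\label{equation.stable}
\begin{aligned}
&\text{$\delta$ preserves $F_h(c)$ if $c$ is more than $2K$ below the ceiling at $h$,}\\
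&\text{$\delta^*$ preserves $F_h(c)$ if $c$ is more than $2K$ above the floor at $h$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma.twosided}
Let $\rho,\rho'\in\RC(B^{\otimes N})$ be placed. Let $K=K(B)$, $1\le k\le N$ and $c\in\Z$.
\begin{enumerate}
\item Suppose that $\rho,\rho'$ have the same ceiling and the same strings of height greater than $c$. If all entries of the ceilings of $\delta_B^j\rho$ for $0\le j<k$ exceed $c+K$, then $\Phi(\rho)$ and $\Phi(\rho')$ have the same last $k$ factors.
\item Suppose that $\rho,\rho'$ have the same floor and the same strings of height less than $c$. If all entries of the floors of $(\delta_B^*)^j\rho$ for $0\le j<k$ are less than $c-K$, then $\Phi(\rho)$ and $\Phi(\rho')$ have the same first $k$ factors.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the strings of corigging at most $K$ agree. By Lemma~\ref{lemma.local} the last factors agree, and $\delta_B\rho$, $\delta_B\rho'$ satisfy the hypothesis with $k-1$ in place of $k$. So (1) follows by induction.

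In (2), the same argument shows that $\Phi(\theta\rho)$ and $\Phi(\theta\rho')$ have the same last $k$ factors. Let $y$ and $y'$ consist of the first $k$ factors of $\Phi(\rho)$ and $\Phi(\rho')$. By Theorem~\ref{theorem.known}(3), $y^\star$ and $y'^\star$ lie in the same classical component. Hence so do $y$ and $y'$. Both are highest weight, so $y=y'$.
\end{proof}

\section{Inverse scattering on the infinite line}\label{section.line}

From now on $B$ is a fixed KR product and $K=K(B)$. For a path $x\in B^\Z$ let $\rho_{s,t}=\rho(x_{s,t})$, with content $m_{s,t}$ and vacancy numbers $p_{s,t}$.

\subsection{Scattering data}

\begin{definition}
A path $x$ is \textbf{regular} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] As $t\to\infty$, both $\wt(x_{0,t})/t$ and $\wt(x_{-t,0})/t$ tend to the same regular dominant weight.
\item[(R2)] $\min_{h\in\HH}(p_{s,t})_h\to\infty$ as $t-s\to\infty$ with $s\le0\le t$.
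\end{enumerate}
\end{definition}

Moving an end of the window by one site changes each vacancy number by at most $K$. So regularity does not depend on the choice of the origin.

A \textbf{scattering datum} is a family $F=(F_h)_{h\in\HH}$ of nondecreasing functions $\Z\to\Z$ such that $(F_h(c))_h\in\Z^{(\HH)}$ for every $c$. For $\mu\in\Z^{(\HH)}$ and bounded $e\in\Z^\HH$, define the \textbf{slide} $\sigma_\mu$ and the \textbf{translation} $\tau_e$ by
\[
(\sigma_\mu F)_h(c)=F_h\bigl(c+(S\mu)_h\bigr)+\mu_h,\qquad (\tau_eF)_h(c)=F_h(c-e_h).
\]
These are commuting group actions. Let $\mathcal J$ be the set of scattering data modulo slides. The jumps of $F_h$ are to be read as the riggings of the strings of type $h$. In the periodic case slides were introduced in~\cite{KTT,KT}.

Let $x$ be regular. By Lemma~\ref{lemma.local} and~\eqref{equation.windows}, passing from $\rho_{s,t}$ to $\rho_{s,t-1}$ does not affect the strings of rigging at most $K$, provided that all vacancy numbers of both exceed $2K$. These strings determine $m_{s,t}-m_{s+1,t}$. Hence this difference is independent of $t\gg0$. Moreover, by (R2) there is an $N_0$ such that it is independent of $t\ge N_0$ for all $s<0$ at once.

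A \textbf{gauge} for $x$ is a sequence $(\mu_s)_{s\in\Z}$ in $\Z^{(\HH)}$ with
\begin{equation}\label{equation.gauge}
\mu_{s+1}-\mu_s=m_{s,t}-m_{s+1,t}\qquad(t\gg0).
\end{equation}
It is unique up to an additive constant. One may think of $\mu_s$ as the number of solitons to the left of $s$. We place $\rho_{s,t}$ with base $\mu_s$ and floor
\[
P_s=s\kappa_B-S\mu_s,
\]
and write $F^{s,t}$ for its counting function. Its ceiling is $t\kappa_B-S(\mu_s+m_{s,t})$.

\begin{proposition}\label{proposition.data}
Let $x$ be regular. There is a scattering datum $F$ with the following property: for every $A$, if $s\ll0$ and $t\gg0$, then $F^{s,t}_h(c)=F_h(c)$ for all $h\in\HH$ and $|c|\le A$. The class $\Psi(x)\in\mathcal J$ of $F$ does not depend on the gauge.
\end{proposition}

\begin{proof}
As placed rigged configurations, $\delta_B\rho_{s,t}=\rho_{s,t-1}$ always holds, and $\delta_B^*\rho_{s,t}=\rho_{s+1,t}$ holds for $s<0$ and $t\ge N_0$. In particular, for $s\le0$ and $t\ge N_0$ the ceiling of $\rho_{s,t}$ is a vector $P^+_t$ independent of $s$, and
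\begin{equation}\label{equation.levels}
P^+_t=P_0+p_{0,t},\qquad P_s=P^+_{N_0}-p_{s,N_0}.
\end{equation}
The vectors $P_0$ and $P^+_{N_0}$ are bounded. By (R2), $P_t^+\to\infty$ as $t\to\infty$ and $P_s\to-\infty$ as $s\to-\infty$, uniformly in $h$. The existence of $F$ now follows from~\eqref{equation.stable}. Adding $\mu$ to the gauge lowers all heights by $S\mu$, and so replaces $F$ by $\sigma_\mu F$.
\end{proof}

\begin{example}
Take type $A_1^{(1)}$, $B=B^{1,1}$ and $x=\cdots112112\cdots$ with $x_{0,3}=1\otimes1\otimes2$. By Proposition~\ref{proposition.concatenation}, $\rho_{0,3N}$ consists of $N$ strings of type $h=(1,1)$ with riggings $1,\dots,N$. In the gauge with $\mu_0=0$ we get $F_h(c)=c$, and the other components vanish. A slide in the direction $h$ adds a multiple of $3$ to $F_h$. Hence $\Psi(x)$ has three translates, corresponding to the three shifts of $x$.
\end{example}

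\subsection{The main theorem}

\begin{theorem}\label{theorem.main}
Let $B$ and $V$ be KR products of type $A_n^{(1)}$ or $D_n^{(1)}$.
\begin{enumerate}
\item Every regular path $x\in B^\Z$ has exactly one carrier $(v_t)$ in $V$. For fixed $t$ and $s\ll0$, every state of $V$ at position $s$ is carried by $x_{s,t}$ to $v_t$.
\item The output $T_Vx$ is regular, and
\[
\Psi(T_Vx)=\tau_{\kappa_V}\Psi(x).
\]
\item The map $\Psi$ from regular paths to $\mathcal J$ is injective.
\item The maps $T_V$ are commuting bijections of the set of regular paths.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $t$. For $v\in V$ let $v\otimes x_{s,t}\simeq y\otimes v'$. The partial weights of $y\otimes v'$ differ from those of $x_{s,t}$ by a bounded amount. By (R1), Lemma~\ref{lemma.drift} applies with $\eta=o(|s|)$. So for $s\ll0$, $v'$ is the last factor of
\[
\hw(y\otimes v')=\Phi_{B^{\otimes(t-s)}\otimes V}\bigl(\rho(v\otimes x_{s,t})\bigr).
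\]
It is therefore determined by the strings of $\rho(v\otimes x_{s,t})$ of corigging at most $K(V)$. Now $\delta_V^*\rho(v\otimes x_{s,t})=\rho_{s,t}$, and $\delta_V^*$ only touches strings of bounded rigging. By (R2), for $s\ll0$ the strings in question are those of $\rho_{s,t}$. Hence $v'$ does not depend on $v$. It is then also independent of $s\ll0$, because a carrier started further to the left passes through position $s$. Call it $v_t$. The sequence $(v_t)$ is a carrier, and it is clearly the only one.

(2) Put $y=T_Vx$ and
\[
\tilde\rho_{s,t}=\rho(v_s\otimes x_{s,t})=\rho(y_{s,t}\otimes v_t).
\]
Then $\delta_V^*\tilde\rho_{s,t}=\rho_{s,t}$ and $\delta_V\tilde\rho_{s,t}=\rho(y_{s,t})$. So the vacancy numbers of $x_{s,t}$ and $y_{s,t}$ differ by a bounded amount. The same holds for their weights, and hence $y$ is regular.

The difference $m(\tilde\rho_{s,t})-m_{s,t}$ is determined by the strings of $\tilde\rho_{s,t}$ of bounded rigging. It is therefore equal to a constant $\Delta_s$ for $t\gg0$. We claim that
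\begin{equation}\label{equation.newgauge}
\mu'_s=\mu_s-\Delta_s
\end{equation}
is a gauge for $y$. For $t\gg0$ we have
\[
\mu'_s+m(\rho(y_{s,t}))=(\mu_s+m_{s,t})-\bigl(m(\tilde\rho_{s,t})-m(\delta_V\tilde\rho_{s,t})\bigr).
\]
The first bracket is the same for $s$ and $s+1$, by~\eqref{equation.gauge}. The second is determined by the strings of $\tilde\rho_{s,t}$ of bounded corigging. For $t\gg0$ these are those of $\rho_{s,t}$, and hence also those of $\rho_{s+1,t}$ and of $\tilde\rho_{s+1,t}$. This proves the claim.

Place $\tilde\rho_{s,t}$ with base $\mu'_s$ and floor $s\kappa_B-S\mu'_s-\kappa_V$. For $t\gg0$ its ceiling is $t\kappa_B-S(\mu_s+m_{s,t})$. So $\delta_V^*$ turns it into $\rho_{s,t}$ with the placement used for $x$. On the other hand, $\delta_V$ turns it into $\rho(y_{s,t})$, with the placement used for $y$ lowered by $\kappa_V$. Let first $s\ll0$ and then $t\gg0$. By~\eqref{equation.stable}, the datum of $y$ in the gauge $(\mu'_s)$ is $\tau_{\kappa_V}F$, where $F$ is the datum of $x$ in the gauge $(\mu_s)$.

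(3) Let $x,x'$ be regular with $\Psi(x)=\Psi(x')$, and use primes for the objects attached to $x'$. Choose the gauges so that both paths have the same datum $F$. Since the origin is arbitrary, it suffices to prove $x_0=x'_0$.

By~\eqref{equation.levels}, the floors $P_s$ for $s\le0$ are bounded above. The ceilings of $\rho'_{s,t}$ for $s\le0\le t$ are bounded below. This follows from~\eqref{equation.levels} for $t\ge N'_0$, and the finitely many other values of $t$ change the bound by at most $KN'_0$. Choose $A>0$ such that all these floors are less than $A-K$ and all these ceilings exceed $-A+K$. Now take $s\ll0$ and $t\gg0$ such that the following hold for both paths:
\begin{itemize}
\item the counting function of the window $(s,t]$ agrees with $F$ on $[-A,A]$;
\item the floor of this window is negative and its ceiling is positive;
\item the factor at position $0$ of the highest weight element of this window is the letter of the path itself.
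\end{itemize}
The last condition can be met by Lemma~\ref{lemma.drift} applied to the window $(s,0]$.

Let $\rho''$ consist of the strings of $\rho_{s,t}$ of height at most $0$ and the strings of $\rho'_{s,t}$ of positive height. Give it the base $\mu_s$ and the floor $P_s$. The two counting functions agree at $c=0$, so
\[
\mu_s+m(\rho'')=\mu'_s+m'_{s,t}.
\]
Hence $\rho''$ has the ceiling of $\rho'_{s,t}$. All its strings lie between its floor and its ceiling, so $\rho''\in\RC(B^{\otimes(t-s)})$. It has the same strings as $\rho'_{s,t}$ at heights greater than $-A$, and the same strings as $\rho_{s,t}$ at heights less than $A$. By Lemma~\ref{lemma.twosided}(1), $\Phi(\rho'')$ agrees with $\hw(x'_{s,t})$ at positions $0,\dots,t$. By Lemma~\ref{lemma.twosided}(2), it agrees with $\hw(x_{s,t})$ at positions $s+1,\dots,0$. Comparing position $0$ gives $x_0=x'_0$.

(4) By (2) and (3), the maps $T_V$ are injective and commute. Let $y$ be regular. We can solve~\eqref{equation.carrier} for $v_{t-1}$ and $x_t$ in terms of $y_t$ and $v_t$. Since $V$ is finite, a compactness argument gives a solution $(v_t)$, $x$ on all of $\Z$. As in (2), $x$ is regular. By (1), $T_Vx=y$.
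\end{proof}

\section{Periodic paths}\label{section.periodic}

\subsection{Action-angle variables}

An element $b\in B$ is a state of the periodic box-ball system whose sites are the KR factors of $B$. We identify it with the constant path $b^\Z$.

A vector $m\in\Z^{(\HH)}$ with nonnegative entries is a \textbf{positive content} if all entries of $p=\kappa_B-Sm$ are positive. In that case $\lambda(m)=\sum_ap_{(a,i)}\varpi_a$, with $i\gg0$, is regular dominant. The function $i\mapsto p_{(a,i)}$ is concave at each $i$ with $m_{(a,i)}=0$. So if every color occurs in $m$, it is enough to check positivity at the types that occur.

\begin{definition}
Let $m$ be a positive content. The \textbf{level set} $\mathcal P(m)$ consists of the $b\in B$ of weight $\lambda(m)$ such that, for every $(a,l)\in\HH$, there are $v\in B^{a,l}$ and $b'\in B$ with
\[
v\otimes b\simeq b'\otimes v\qquad\text{and}\qquad E(v\otimes b)=\langle m,\kappa^{a,l}\rangle .
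\]
The set of \textbf{angle variables} $\mathcal J(m)\subset\mathcal J$ consists of the classes of the data $F$ with
\begin{equation}\label{equation.quasi}
F_h(c+p_h)=F_h(c)+m_h\qquad\text{for all $h\in\HH$ and $c\in\Z$.}
\end{equation}
\end{definition}

Note that the definition of $\mathcal P(m)$ does not involve rigged configurations, and that it does not require $v$ or $b'$ to be unique.

\begin{theorem}\label{theorem.periodic}
Let $B$ be a KR product of type $A_n^{(1)}$ or $D_n^{(1)}$. The elements $b\in B$ for which $b^\Z$ is regular are exactly those of the level sets $\mathcal P(m)$, where $m$ runs over the positive contents. For each positive content $m$ the following hold.
\begin{enumerate}
\item For every $b\in\mathcal P(m)$ and every KR product $V$, there are unique $v\in V$ and $T_Vb\in B$ with $v\otimes b\simeq T_Vb\otimes v$. The maps $T_V$ are commuting permutations of $\mathcal P(m)$.
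\item The map $\Psi:\mathcal P(m)\to\mathcal J(m)$ is a bijection, and $\Psi\circ T_V=\tau_{\kappa_V}\circ\Psi$.
\item If $\rho\in\RC(B)$ has content $m$, then $\Phi(\rho)\in\mathcal P(m)$. Its angle variable is obtained by extending the riggings of type $h$ with period $p_h$. Every orbit of the maps $T_V$ in $\mathcal P(m)$ contains such an element.
\end{enumerate}
\end{theorem}

\begin{proof}
For $b\in B$ let $m_N$ be the content of $\rho(b^{\otimes N})$. We proceed in four steps.

\textbf{Step 1.} Let $b\in\mathcal P(m)$. We show that $b^\Z$ is regular. Condition (R1) is clear. Passing the carrier $v\in B^{a,l}$ through $b^{\otimes N}$ gives the energy $N\langle m,\kappa^{a,l}\rangle$. By Lemma~\ref{lemma.energy},
\begin{equation}\label{equation.linear}
\langle m_N-Nm,\kappa^{a,l}\rangle=O(1)\qquad(N\to\infty)
\end{equation}
for each $(a,l)$. By Lemma~\ref{lemma.drift}, $\hw(b^{\otimes N})$ has weight $N\lambda(m)+O(1)$. So~\eqref{equation.linear} also holds for $l=\infty$. Let $l_0$ be an upper bound for the lengths that occur in $m$. For $l\ge l_0$ the number $\langle m,\kappa^{a,l}\rangle$ is constant, while $\langle m_N,\kappa^{a,l}\rangle$ lies between its values at $l_0$ and at $\infty$. Hence~\eqref{equation.linear} is uniform in $l$. The vacancy numbers of $\rho(b^{\otimes N})$ are therefore $Np+O(1)$, uniformly in $h$. This proves (R2).

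\textbf{Step 2.} Suppose that $b^\Z$ is regular. Since $\rho_{s,t}$ depends only on $t-s$, the increment $m'=\mu_{s+1}-\mu_s$ of a gauge is independent of $s$. Moreover, $m_N-Nm'$ is constant for $N\gg0$. Hence $m'\ge0$, and $m'$ is a positive content by (R2). Lemma~\ref{lemma.drift} gives $\wt b=\lambda(m')$. By Theorem~\ref{theorem.main}(1), the carrier in $V$ is unique, so it is a constant sequence. Lemma~\ref{lemma.energy} shows that its energy is $\langle m',\kappa^{a,l}\rangle$ when $V=B^{a,l}$. Thus $b\in\mathcal P(m')$.

If also $b\in\mathcal P(m)$, then $m=m'$ by~\eqref{equation.linear}. The contents of the windows of $T_Vb$ differ from those of $b$ by a bounded amount, so $T_Vb\in\mathcal P(m)$. Together with Theorem~\ref{theorem.main}, this proves the first assertion of the theorem and (1).

\textbf{Step 3.} Let $b\in\mathcal P(m)$. Moving a window one site to the right adds $m$ to its base and $p$ to its floor, and does not change its rigged configuration. Hence the datum of $b^\Z$ satisfies~\eqref{equation.quasi}. By Theorem~\ref{theorem.main}, $\Psi$ is an injection $\mathcal P(m)\to\mathcal J(m)$ which takes $T_V$ to $\tau_{\kappa_V}$.

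Let $\rho\in\RC(B)$ have content $m$, and put $b=\Phi(\rho)$. By Proposition~\ref{proposition.concatenation}, $\rho(b^{\otimes N})$ has the strings $(h,J+kp_h)$ for $(h,J)\in\rho$ and $0\le k<N$. So $b^\Z$ is regular, $\mu_s=sm$ is a gauge, and the datum is the periodic extension stated in (3).

\textbf{Step 4.} Let $F$ satisfy~\eqref{equation.quasi}. Applying the slide with $\mu_h=-F_h(0)$ and then a translation, we may assume that $F_h(-1)=0$ for all $h$. The jumps of $F_h$ at $0,\dots,p_h-1$ then define $m_h$ riggings. We obtain an element $\rho\in\RC(B)$ of content $m$, and by Step 3 the class of $F$ is $\Psi(\Phi(\rho))$.

It remains to see that every translation of $\mathcal J(m)$ is induced by the group generated by the $T_V$. If $m_h=0$, then $F_h$ is constant. So only finitely many coordinates of a translation matter. With $\kappa^{a,0}=0$, the vector $2\kappa^{a,l}-\kappa^{a,l-1}-\kappa^{a,l+1}$ is the unit vector at $(a,l)$. This completes the proof of (2) and (3).
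\end{proof}

\begin{remark}
In~\cite{KT} the angle variable of $b$ is defined by evolving $b$ to a highest weight element, applying $\Phi^{-1}$, and undoing the evolution on the riggings. It is conjectured there that this is possible, is independent of all choices, and gives a bijection which linearizes the dynamics. Theorem~\ref{theorem.periodic} proves these statements for every positive content.
\end{remark}

\subsection{Tori and periods}

Fix a positive content $m$, and let $\HH_m$ be the finite set of types with $m_h>0$. Define the $\HH_m\times\HH_m$ matrix
\[
\Omega=\diag(p)+S\diag(m).
\]
Its determinant is positive, since $\Omega\diag(m)^{-1}$ is symmetric and positive definite. Let $F$ satisfy~\eqref{equation.quasi} and let $h\in\HH_m$. The jumps of $F_h$ over one period form a \textbf{necklace}, that is, a cyclic sequence of $p_h$ nonnegative integers with sum $m_h$. Let $d_h$ be the order of its group of rotational symmetries, and put $\Omega_d=\Omega\diag(d)^{-1}$.

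\begin{corollary}\label{corollary.tori}
The orbits of the maps $T_V$ in $\mathcal P(m)$ are labeled by the choices of one necklace for each $h\in\HH_m$. Each orbit is a torus
\[
\Z^{\HH_m}/\,\Omega_d\,\Z^{\HH_m},
\]
on which $T_V$ adds the restriction of $\kappa_V$ to $\HH_m$. In particular, the period of $T_V$ on this orbit is the least $N>0$ for which $N\Omega_d^{-1}\kappa_V$ is integral, and
\[
|\mathcal P(m)|=\det\Omega\prod_{h\in\HH_m}\frac1{m_h}\binom{p_h+m_h-1}{m_h-1}.
\]
\end{corollary}

\begin{proof}
After a slide we may assume that $F_h=0$ for $h\notin\HH_m$. The slides which preserve this condition are those supported on $\HH_m$. For $h\in\HH_m$, the necklace determines $F_h$ up to shifts of its argument and of its values. So two classes have the same necklaces if and only if they differ by a translation.

The identity $F_h(c+e)=F_h(c)+k$ holds for all $c$ if and only if $(e,k)$ is an integer multiple of $(p_h,m_h)/d_h$. Hence $\tau_eF=\sigma_\mu F$ if and only if there are integers $k_h$ with
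\[
\mu_h=k_hm_h/d_h\qquad\text{and}\qquad -e_h-(S\mu)_h=k_hp_h/d_h .
\]
Such a $\mu$ exists exactly when $e\in\Omega_d\Z^{\HH_m}$. This gives the tori and the periods. A torus has $\det\Omega/\prod_hd_h$ elements. Finally, the sum of $1/d_h$ over all necklaces of type $h$ is
\[
\frac1{p_h}\binom{p_h+m_h-1}{m_h}=\frac1{m_h}\binom{p_h+m_h-1}{m_h-1}.\qedhere
\]
\end{proof}

\begin{example}
Take type $A_2^{(1)}$ and $B=(B^{1,1})^{\otimes6}$. Let $m_{(1,1)}=3$ and $m_{(2,1)}=1$, with no other strings. All vacancy numbers equal $1$. There is one choice of necklaces, with $d=(1,1)$, and
\[
\Omega=\begin{pmatrix}7&-1\\-3&3\end{pmatrix}.
\]
So $\mathcal P(m)$ is a single torus with $18$ elements. They are the rotations of $121213$, $112312$ and $112123$. The evolution for $B^{1,1}$ is the cyclic shift. It adds $(1,0)$, which has order $6$. The evolution for $B^{2,1}$ adds $(0,1)$, which has order $18$. Since $3\cdot(0,1)\equiv(1,0)$, its cube must be the cyclic shift. Indeed, computing with the combinatorial $R$-matrix gives
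\[
121213\longmapsto231211\longmapsto212311\longmapsto312121 .
\]
\end{example}

\section{Random paths}\label{section.random}

\subsection{Soliton velocities}

Let $\PP$ be a shift invariant ergodic probability measure on $B^\Z$ under which almost every path is regular. By Lemma~\ref{lemma.local}, the vector $\mu_1-\mu_0$ is bounded in $\ell^1(\HH)$ and its image under $S$ is bounded in $\ell^\infty(\HH)$, uniformly in the path. Define the \textbf{soliton densities} and \textbf{vacancy densities} by
\[
\mb=\mathbb E[\mu_1-\mu_0],\qquad \pb=\kappa_B-S\mb .
\]
By the ergodic theorem, almost surely $\mu_s/s\to\mb$ and $P_s/s\to\pb$ in each coordinate, as $s\to\pm\infty$. The sum $\mu_s+m_{s,N_0}$ is constant for $s\le0$. Hence
\begin{equation}\label{equation.densities}
m_{-N,0}/N\to\mb\qquad\text{and}\qquad p_{-N,0}/N\to\pb\qquad\text{almost surely,}
\end{equation}
and in particular $\mb\ge0$. Partial sums of a stationary sequence which tend to infinity grow at least linearly~\cite{Kesten}. Since $P_s\to-\infty$ as $s\to-\infty$, all $\pb_h$ are positive.

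\begin{lemma}\label{lemma.unique}
Let $w_h\ge0$ for $h\in\HH$, and let $\kappa$ be bounded. The system
\[
j_h=w_h(\kappa-Sj)_h\qquad(h\in\HH)
\]
has at most one solution $j\in\ell^1(\HH)$ for which $Sj$ is bounded.
\end{lemma}

\begin{proof}
The difference $d$ of two solutions satisfies $d_h=-w_h(Sd)_h$. Hence $\langle d,Sd\rangle=-\sum_hw_h(Sd)_h^2$, and it suffices to show that $\langle d,Sd\rangle\ge0$. Write $d_i=(d_{(a,i)})_{a\in I_0}$ and $q_k=\sum_{i\ge k}d_i$. Then $(Sd)_i=C(q_1+\dots+q_i)$. Summation by parts gives
\[
\sum_{i\le N}d_i\cdot(Sd)_i=\sum_{k\le N}q_k\cdot Cq_k-q_{N+1}\cdot(Sd)_N .
\]
The last term tends to zero, and $C$ is positive definite.
\end{proof}

Fix a KR product $V$. Starting from a gauge for $x$, formula~\eqref{equation.newgauge} gives a gauge $(\mu^{(N)}_s)_s$ for each $T_V^Nx$. The vector $\mu_0^{(0)}-\mu_0^{(N)}$ counts the solitons that cross the origin in $N$ time steps. If $\mb_h>0$, the \textbf{position} at time $N$ of the soliton of type $h$ with label $k\in\Z$ is
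\[
X_{h,k}(N)=\min\{s:(\mu_s^{(N)})_h\ge k\}.
\]

\begin{theorem}\label{theorem.velocity}
Suppose that $\PP$ is also invariant under $T_V$. Then almost surely $(\mu_0^{(0)}-\mu_0^{(N)})/N$ converges in each coordinate to the unique $j\in\ell^1(\HH)$ with $Sj$ bounded and
\begin{equation}\label{equation.current}
\pb_h\,j_h=\mb_h\,(\kappa_V-Sj)_h\qquad(h\in\HH).
\end{equation}
If $\mb_h>0$, then $X_{h,k}(N)/N$ converges in probability to $\upsilon_h=j_h/\mb_h$. These velocities satisfy
\begin{equation}\label{equation.velocity}
(\kappa_B)_h\,\upsilon_h=(\kappa_V)_h+\sum_{h'\,:\,\mb_{h'}>0}S_{hh'}\,\mb_{h'}\,(\upsilon_h-\upsilon_{h'}).
\end{equation}
\end{theorem}

\begin{proof}
Fix $h$, let $F$ be the datum of $x$, and put
\[
g(x)=F_h\bigl((P_0)_h\bigr)-(\mu_0)_h .
\]
This does not depend on the gauge. The same expression at position $s$ is the value of $g$ on a shift of $x$. By ergodicity it is bounded along a set of $s$ of positive density, in both directions. The ratios of consecutive elements of such a set tend to $1$. Since $F_h$ is monotone, we conclude that almost surely
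\begin{equation}\label{equation.slope}
F_h(c)/c\to\mb_h/\pb_h\qquad(c\to\pm\infty).
\end{equation}

We have $\mu_0^{(N)}-\mu_0^{(N+1)}=\Delta_0(T_V^Nx)$. By Lemma~\ref{lemma.local}, $\Delta_0$ is bounded in $\ell^1$ and $S\Delta_0$ is bounded in $\ell^\infty$. The ergodic theorem for $T_V$ gives almost sure coordinatewise limits
\[
\mu_0^{(N)}/N\to-j,\qquad S\mu_0^{(N)}/N\to-Sj,
\]
where $j$ is the conditional expectation of $\Delta_0$ on the $T_V$-invariant events. Thus $j\in\ell^1(\HH)$ and $Sj$ is bounded. By the proof of Theorem~\ref{theorem.main}(2), the datum of $T_V^Nx$ in the gauge $\mu^{(N)}$ is $\tau_{N\kappa_V}F$. Hence
\[
g(T_V^Nx)=F_h\bigl(-(S\mu_0^{(N)})_h-N(\kappa_V)_h\bigr)-(\mu_0^{(N)})_h .
\]
By~\eqref{equation.slope}, $g(T_V^Nx)/N$ tends almost surely to $(\mb_h/\pb_h)(Sj-\kappa_V)_h+j_h$. But the law of $g(T_V^Nx)$ does not depend on $N$, so this limit is zero. This proves~\eqref{equation.current}. By Lemma~\ref{lemma.unique}, $j$ is deterministic.

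For $\eta>0$ the quantity
\[
R(x)=\sup_s\bigl(|(\mu_s-\mu_0)_h-s\mb_h|-\eta|s|\bigr)
\]
is almost surely finite. The increments of a gauge are at most $2K$ in absolute value, so $X=X_{h,k}(N)$ satisfies
\[
\bigl|(\mu_0^{(N)})_h+X\mb_h-k\bigr|\le2K+R(T_V^Nx)+\eta|X| .
\]
The law of $R(T_V^Nx)$ does not depend on $N$, and $\eta$ is arbitrary. Hence $X/N\to j_h/\mb_h$ in probability. Substituting $\pb=\kappa_B-S\mb$ into~\eqref{equation.current} gives~\eqref{equation.velocity}.
\end{proof}

For type $A_1^{(1)}$ and $B=B^{1,1}$, equation~\eqref{equation.velocity} is the velocity equation of~\cite{FNRW}. For higher rank it is the equation used in~\cite{KMP}.

\subsection{Product measures}

We now show that these hypotheses hold for the natural product measures, and we compute their densities.

\begin{proposition}\label{proposition.iid}
Let the $x_t$ be independent and identically distributed, with full support on $B$ and regular dominant mean weight. Then $x$ is almost surely regular. Moreover, with positive probability $x_{0,t}$ is highest weight for all $t>0$.
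\end{proposition}

\begin{proof}
Condition (R1) is the law of large numbers. For (R2) we first find a highest weight element $z\in B^{\otimes k}$ whose vacancy numbers are all positive. Take only strings of length one, with multiplicities
\[
C^{-1}\bigl(k(\kappa_B)_{(a,1)}-\det C\bigr)_{a\in I_0},
\]
where $k$ is a large multiple of $\det C$. These are nonnegative integers, because $C^{-1}$ has positive entries. All vacancy numbers are then at least $\det C$. Let $z$ correspond to any choice of riggings. Its weight is regular dominant.

Call $s$ a \emph{record} if $x_{s,t}$ is highest weight for all $t>s$. Since the mean weight is regular dominant, $\sup_t\varepsilon_a(x_{0,t})$ is almost surely finite. So for large $A$, with positive probability $x$ begins with $z^{\otimes(A+1)}$ and continues with a path on which all these suprema are at most $A$. In that event $0$ and $k$ are records and $x_{0,k}=z$. By ergodicity, such copies of $z$ between two records occur infinitely often in both directions.

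If the window $(s,t]$ contains $N$ disjoint such copies, then $\hw(x_{s,t})$ is a tensor product of highest weight elements, $N$ of which equal $z$. By Proposition~\ref{proposition.concatenation}, all vacancy numbers of the window are at least $N$.
\end{proof}

Let $\xi$ be a real coweight with $\langle\xi,\alpha_a\rangle>0$ for all $a$. Let $\PP_\xi$ be the product measure which gives $b\in B$ a probability proportional to $e^{\langle\xi,\wt b\rangle}$. Its mean weight is regular dominant, as one sees by summing over $a$-strings in the crystal. Define the normalized characters
\[
Q_i^{(a)}=\sum_{b\in B^{a,i}}e^{\langle\xi,\wt b-i\varpi_a\rangle},\qquad Q^{(a)}_0=1 .
\]
They satisfy the $Q$-system~\cite{Nakajima}
\begin{equation}\label{equation.Q}
\bigl(Q_i^{(a)}\bigr)^2=Q_{i-1}^{(a)}Q_{i+1}^{(a)}+e^{-i\langle\xi,\alpha_a\rangle}\prod_{b\,:\,C_{ab}=-1}Q_i^{(b)} .
\end{equation}

\begin{theorem}\label{theorem.product}
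The measure $\PP_\xi$ is invariant under every $T_V$. Its densities satisfy $\mb_h=w_h\pb_h$, where
\[
w_{(a,i)}=\frac{e^{-i\langle\xi,\alpha_a\rangle}\prod_{b\,:\,C_{ab}=-1}Q_i^{(b)}}{Q_{i-1}^{(a)}Q_{i+1}^{(a)}} .
\]
Consequently $\mb$ and the current $j$ are the unique solutions, in the sense of Lemma~\ref{lemma.unique}, of
\[
\mb_h=w_h(\kappa_B-S\mb)_h\qquad\text{and}\qquad j_h=w_h(\kappa_V-Sj)_h .
\]
\end{theorem}

\begin{proof}
Start a carrier at position $s$ in an independent state $v$, with probability proportional to $e^{\langle\xi,\wt v\rangle}$. The combinatorial $R$-matrix is a bijection that preserves weights. So the outputs to the right of $s$ are independent and have the law of $x_0$; this observation is used in~\cite{KLO}. By Proposition~\ref{proposition.iid} and Theorem~\ref{theorem.main}(1), these outputs converge almost surely to $T_Vx$ as $s\to-\infty$. This proves the invariance.

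For the densities we show that the riggings have geometric multiplicities, as was found for type $A_1^{(1)}$ in~\cite{FG}. Put $\zeta_h=w_h/(1+w_h)$. By~\eqref{equation.Q},
\[
\zeta_{(a,i)}=e^{-i\langle\xi,\alpha_a\rangle}\prod_b\bigl(Q_i^{(b)}\bigr)^{-C_{ab}},\qquad
1-\zeta_{(a,i)}=\frac{Q^{(a)}_{i-1}Q^{(a)}_{i+1}}{(Q^{(a)}_i)^2}.
\]
In particular, the ratios $Q_{i+1}^{(a)}/Q_i^{(a)}$ decrease with $i$. We have $1\le Q_i^{(a)}\le|B^{a,i}|$, and $|B^{a,i}|$ grows polynomially in $i$. So the ratios tend to $1$. Telescoping then gives
\begin{equation}\label{equation.telescope}
\prod_{k\ge1}\bigl(1-\zeta_{(a,k)}\bigr)^{\min(i,k)}=1/Q_i^{(a)} .
\end{equation}

Consider a highest weight element of $B^{\otimes N}$ with content $m$ and vacancy numbers $p$. Its probability is
\[
\prod_{(a,i)}e^{-i\langle\xi,\alpha_a\rangle m_{(a,i)}}\prod_{B^{r,s}\text{ in }B}\bigl(Q^{(r)}_s\bigr)^{-N}
=\prod_h\zeta_h^{m_h}(1-\zeta_h)^{p_h},
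\]
where the equality follows from~\eqref{equation.telescope} and $p=N\kappa_B-Sm$. We count the riggings and use~\eqref{equation.telescope} with $i=1$. The probability that $x_{0,N}$ is highest weight of content $m$ is then
\[
\prod_aQ_1^{(a)}\cdot\prod_h\binom{p_h+m_h}{m_h}\zeta_h^{m_h}(1-\zeta_h)^{p_h+1}.
\]
The factor indexed by $h$ is the probability that a sum of $p_h+1$ independent geometric variables of mean $w_h$ equals $m_h$. It is therefore at most $1$.

Fix $h$ and $\eta>0$. Since $p_h=O(N)$, the Chernoff bound shows that this factor is exponentially small in $N$ whenever $|m_h-w_hp_h|\ge\eta N$. A content is an $n$-tuple of partitions of size $O(N)$, so there are only $e^{O(\sqrt N)}$ contents. Hence the probability that $x_{0,N}$ is highest weight and $|m_h-w_hp_h|\ge\eta N$ tends to zero.

On the other hand, by Proposition~\ref{proposition.iid} the probability that $x_{0,N}$ is highest weight is bounded below. By~\eqref{equation.densities} and shift invariance, $(m_h-w_hp_h)/N$ tends in probability to $\mb_h-w_h\pb_h$. This limit must therefore be zero. The last assertion follows from Theorem~\ref{theorem.velocity} and Lemma~\ref{lemma.unique}.
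\end{proof}

\subsection{Open questions}

Our results leave three problems open.

First, we do not treat periodic paths for which some vacancy number vanishes. The two ends of a window then need not decouple, and our proof that the carrier is unique does not apply.

Second, on the infinite line we have not described the image of $\Psi$ outside the periodic case. Such a description should allow one to extend the hydrodynamic limit of~\cite{CS} to higher rank, for initial measures that are not invariant.

Third, the only properties of $\Phi$ that we used are Theorem~\ref{theorem.known}, Lemma~\ref{lemma.local} and Proposition~\ref{proposition.concatenation}. We expect the results to carry over to the other nonexceptional types through the bijections of~\cite{OSS18}.

\end{document}
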